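\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\cantor}{2^{\NN}}
\newcommand{\baire}{\NN^{\NN}}
\newcommand{\co}{\mathfrak c}
\newcommand{\be}{\mathfrak b}
\newcommand{\de}{\mathfrak d}
\newcommand{\sub}{\subseteq}
\newcommand{\G}{\mathcal G}
\newcommand{\rest}{{\restriction}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Sierpi\'nski sets, $\lambda$-spaces and products]
{On Sierpi\'nski sets, $\lambda$-spaces and productively Hurewicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marciszewski, Pol and Zakrzewski proved that no Sierpi\'nski set of cardinality at least $\be$ is productively Hurewicz. We extend this to all $\be$-Sierpi\'nski sets $S$, and show in ZFC that $S\times H$ fails the Menger property for some Hurewicz space $H$ exactly when $|S|\geq\de$.

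Whether their theorem holds for all $\lambda$-spaces turns out to be independent of ZFC. Under CH it does, but consistently there is a productively Hurewicz $\lambda'$-set of cardinality continuum.
\end{abstract}

\maketitle

\section{Introduction}

All spaces in this paper are separable and metrizable. A space is \emph{productively Hurewicz} if its product with every Hurewicz space is Hurewicz. Spaces of cardinality less than $\be$ have this property, and so do $\be$-scale sets \cite[Section 6]{MTZ}.

Answering a question of Szewczak and Tsaban \cite[Problem 7.5]{ST}, Marciszewski, Pol and Zakrzewski \cite[Theorem 3.1]{MPZ} showed that if $S$ is a Sierpi\'nski set and $|S|\geq\be$, then $S\times H$ is not Hurewicz for some Hurewicz $\lambda'$-set $H$. Assuming $\be=\de$, they made this product non-Menger. Sierpi\'nski sets are $\lambda$-spaces and $\be$-scale sets are not, so one may ask whether the full statement is the following:
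\begin{equation}\tag{$*$}\label{star}
\text{\emph{no $\lambda$-space of cardinality at least $\be$ is productively Hurewicz.}}
\end{equation}

We sharpen their theorem and prove that \eqref{star} is independent of ZFC. More precisely:
\begin{itemize}
\item In ZFC, the theorem holds for every $\be$-Sierpi\'nski set $S$, and a Hurewicz space $H$ with $S\times H$ not Menger exists if and only if $|S|\geq\de$. In fact, every nonempty space of cardinality at most $|S|$ is a continuous image of a closed subspace of such a product with $H$ Hurewicz (cf. Theorem \ref{zfc}).

\item If $\de=\aleph_1$, then every Sierpi\'nski set has a non-Menger product with another Sierpi\'nski set (cf. Theorem \ref{partner}).

\item CH implies \eqref{star}. Moreover, under CH every uncountable Hurewicz $\lambda$-space has a non-Menger product with another Hurewicz $\lambda$-space (cf. Theorem \ref{ch}).

\item Consistently, \eqref{star} fails for a $\lambda'$-set of cardinality $\co$ (cf. Theorem \ref{large}). It can also fail for a $\lambda'$-set all of whose Borel images in $\baire$ are bounded (cf. Theorem \ref{borel}).
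\end{itemize}

The method of enlarging the graph of a function to a Hurewicz space, used in Theorems \ref{zfc} and \ref{ch}, is taken from \cite{MPZ} and has its origin in the work of Michael \cite{Mich}. In Section \ref{forcing} we rely on an idea of Zdomskyy \cite{Zd} for proving that a space is productively Hurewicz.

\section{Terminology and some auxiliary results}

\subsection{Notation}
We regard $\cantor$ as a group under coordinatewise addition modulo $2$, and identify its points with subsets of $\NN$. Let $Q$ be the set of finite subsets of $\NN$ and $P=\cantor\setminus Q$. Increasing enumerations identify $P$ with a closed subspace of $\baire$. The words \emph{null} and \emph{conull} refer to the Haar measure $\mu$ on $\cantor$. When convenient, we identify $\cantor$ with its square.

The least cardinalities of an unbounded and of a dominating set in $(\baire,\leq^*)$ are $\be$ and $\de$, respectively. The cardinal $\be$ is regular and uncountable, cf. \cite{Bla}.

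We write $\pi$ for the projection onto the first axis, $G_x$ for the vertical section of $G$ at $x$, and $Gr(g)$ for the graph of $g$. If $Z$ is compact and $G$ is a $G_\delta$-set in $Z\times\cantor$, then
\[
\widehat G=\{x\in Z: G_x=\cantor\}=Z\setminus\pi\big((Z\times\cantor)\setminus G\big)
\]
is a $G_\delta$-set in $Z$.

\begin{lemma}\label{diag}
Let $X\sub Z$ and $H\sub Z\times\cantor$. If $H\cap(X\times\cantor)=Gr(g)$, then a closed subspace of $X\times H$ maps continuously onto the range of $g$.
\end{lemma}

\begin{proof}
Project $\{(x,(z,y))\in X\times H: x=z\}$ onto the last axis.
\end{proof}

\subsection{Hurewicz and Menger spaces}
A space $X$ is \emph{Hurewicz} (\emph{Menger}) if, given open covers $\mathcal U_0,\mathcal U_1,\ldots$ of $X$, one can choose finite $\mathcal F_n\sub\mathcal U_n$ so that each point of $X$ lies in $\bigcup\mathcal F_n$ for all but finitely many $n$ (for some $n$). We need the following standard facts, cf. \cite{JMSS}, \cite{Ts}.
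\begin{enumerate}[(H1)]
\item A subspace $X$ of a compact space $Z$ is Hurewicz if and only if every $G_\delta$-set in $Z$ containing $X$ contains a $\sigma$-compact superset of $X$ \cite[Theorem 5.7]{JMSS}. Equivalently, every $\sigma$-compact subset of $Z\setminus X$ lies in a $G_\delta$-set disjoint from $X$.

\item Both properties pass to continuous images, $F_\sigma$-subspaces and products with $\sigma$-compact spaces. Unbounded subsets of $\baire$ are not Hurewicz, and dominating ones are not Menger.

\item A union of fewer than $\be$ Hurewicz subspaces is Hurewicz, and a union of fewer than $\de$ Hurewicz subspaces is Menger.
\end{enumerate}
Combining (H1) and (H3), we get the test that we shall use most often.
\begin{enumerate}[(H1)]\setcounter{enumi}{3}
\item A subspace $X$ of a compact space is Hurewicz if every $G_\delta$-set containing $X$ contains a $\sigma$-compact set $F$ with $|X\setminus F|<\be$.
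\end{enumerate}

We also fix a \emph{$\be$-scale} $A\sub P$, i.e., an unbounded $\leq^*$-increasing sequence of length $\be$. If $\be=\de$, we take $A$ dominating. By \cite[Remark 4.2]{PZ} (cf. also \cite{BS} and \cite[Section 2]{MPZ}),
\begin{enumerate}[(H1)]\setcounter{enumi}{4}
\item every $G_\delta$-set in $\cantor$ containing $Q$ contains a $\sigma$-compact set $L\supseteq Q$ with $|A\setminus L|<\be$.
\end{enumerate}

\subsection{$\lambda$-spaces and $\lambda'$-sets}\label{lambda}
A \emph{$\lambda$-space} is a space whose countable subsets are $G_\delta$; such a space contains no Cantor set. A set $X\sub Z$ is a \emph{$\lambda'$-set in $Z$} if $X\cup C$ is a $\lambda$-space for every countable $C\sub Z$.

By (H1), if $X\setminus C$ is Hurewicz for all countable $C$, then $X$ is a $\lambda'$-set in any compact space containing it. This applies to Hurewicz $\lambda$-spaces, by (H2), and to spaces of cardinality less than $\be$, by (H3).

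\begin{lemma}\label{sections}
Let $H\sub Z\times\cantor$ have countable vertical sections. Suppose that every countable subset of $Z$ lies in a $G_\delta$-set which meets $\pi(H)$ in fewer than $\be$ points. Then $H$ is a $\lambda'$-set in $Z\times\cantor$.
\end{lemma}

\begin{proof}
Given a countable $C\sub Z\times\cantor$, take such a $G_\delta$-set $N\supseteq\pi(C)$. The set $(H\cup C)\cap(N\times\cantor)$ is $G_\delta$ in $H\cup C$, contains $C$, and is a $\lambda$-space, since its cardinality is less than $\be$. So $C$ is $G_\delta$ in $H\cup C$.
\end{proof}

\subsection{$\be$-Sierpi\'nski sets}
A set $S\sub\cantor$ is \emph{$\kappa$-Sierpi\'nski} if $|S|\geq\kappa$ and $S$ meets each null set in fewer than $\kappa$ points. For $\kappa=\aleph_1$ one speaks of \emph{Sierpi\'nski sets}. Every Sierpi\'nski set of cardinality at least $\be$ is $\be$-Sierpi\'nski. Under MA$+\neg$CH there are $\be$-Sierpi\'nski sets but no Sierpi\'nski sets. By (H4) and the regularity of $\mu$, all $\be$-Sierpi\'nski sets are Hurewicz.

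The next lemma refines \cite[Lemma 2.2]{MPZ} by controlling the cardinality of the set obtained.

\begin{lemma}\label{disjoint}
For every $\be$-Sierpi\'nski set $S$ there is a $\be$-Sierpi\'nski set $T$, disjoint from $S$, which meets each Borel set of positive measure in $|S|$ points.
\end{lemma}

\begin{proof}
Replacing $S$ by $S+Q$, we may assume that $S=S+Q$. It is enough to find a $\be$-Sierpi\'nski set $T_0$ disjoint from $S$ with $|T_0|=|S|$. Indeed, let $T=T_0+Q$. If $\mu(B)>0$, then $B+Q$ is conull, so the set $(T\cap B)+Q=T\cap(B+Q)$ has cardinality $|S|$.

\smallskip
\textbf{Case (A):} $\be<\co$. Choose $\nu\in\{\be,\be^+\}$ different from the cofinality of $|S|$, and distinct points $d_\alpha$, $\alpha<\nu$, forming a null set $D$. For each $s\in S$ we have $|(s+D)\cap S|<\be\leq\nu$. Hence $S$ is the increasing union of the sets
\[
S_\alpha=\{s\in S: s+d_\beta\notin S\text{ for all }\beta\geq\alpha\},\qquad\alpha<\nu.
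\]
Since $\nu$ is regular and is not the cofinality of $|S|$, some $S_\alpha$ has cardinality $|S|$. Put $T_0=S_\alpha+d_\alpha$.

\smallskip
\textbf{Case (B):} $\be=\co$. Fewer than $\co$ null sets cannot cover $S$, so they cannot cover $\cantor$. View $S$ as a subset of $\cantor\times\cantor$ with the product measure, and list the null $G_\delta$-sets of this square as $N_\alpha$, $\alpha<\co$. By Fubini's theorem we can choose distinct points $x_\alpha$ such that $(N_\beta)_{x_\alpha}$ is null for all $\beta\leq\alpha$. Vertical lines are null, so $|S_{x_\alpha}|<\co$, and there is
\[
y_\alpha\notin S_{x_\alpha}\cup\bigcup_{\beta\leq\alpha}(N_\beta)_{x_\alpha}.
\]
Put $T_0=\{(x_\alpha,y_\alpha):\alpha<\co\}$.
\end{proof}

\section{Products of $\be$-Sierpi\'nski sets with Hurewicz spaces}

The following theorem contains \cite[Theorem 3.1]{MPZ}. Part (ii) replaces the hypothesis $\be=\de$ by a necessary and sufficient condition on $S$.

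\begin{theorem}\label{zfc}
Let $S\sub\cantor$ be a $\be$-Sierpi\'nski set.
\begin{enumerate}[(i)]
\item For every nonempty space $Y$ with $|Y|\leq|S|$ there is a Hurewicz space $H\sub\cantor$ such that a closed subspace of $S\times H$ maps continuously onto $Y$.
\item There is a Hurewicz space $H$ with $S\times H$ not Menger if and only if $|S|\geq\de$.
\item There is a Hurewicz $\lambda'$-set $H$ in $\cantor$ with $S\times H$ not Hurewicz. If $\be=\de$ or $|S|=\co$, then $H$ can be chosen with $S\times H$ not Menger.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $T$ from Lemma \ref{disjoint}. Every Borel set containing $T$ is conull, and
\begin{equation}\label{conull}
|(S\cup T)\setminus F|<\be\quad\text{for every conull set }F.
\end{equation}
Each space $H$ below is a subset of $\cantor\times\cantor$, and $G$ denotes an arbitrary $G_\delta$-set containing it.

\smallskip
(i) Since $\cantor$ maps onto the Hilbert cube, $Y$ is a continuous one-to-one image of a subset of $\cantor$. So we may assume that $Y\sub\cantor$. Let $g:S\to Y$ be a surjection and
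\[
H=Gr(g)\cup(T\times\cantor).
\]
Then $T\sub\widehat G$. As $T$ is Hurewicz, there is a $\sigma$-compact set $F$ with $T\sub F\sub\widehat G$, and $F$ is conull. The set $F\times\cantor\sub G$ covers all of $H$ except for the graph of $g\rest(S\setminus F)$. By \eqref{conull} and (H4), $H$ is Hurewicz. Now apply Lemma \ref{diag}.

\smallskip
(ii) If $|S|\geq\de$, apply (i) to a dominating set of cardinality $\de$. If $|S|<\de$ and $H$ is Hurewicz, then $S\times H$ is Menger by (H3).

\smallskip
(iii) Suppose first that $|S|=\co$. We use a variant of the Hilgers function from \cite[Lemma 4.2]{MPZ}. List as $L_\alpha$, $\alpha<\co$, the compact subsets of $\cantor\times\cantor$ whose projections under $\pi$ have positive measure. Since $|T\cap\pi(L_\alpha)|=\co$, we can choose $w_\alpha\in L_\alpha$ so that the points $\pi(w_\alpha)$ are distinct and belong to $T$. Let $g:S\to P$ be a surjection and
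\[
H=Gr(g)\cup\{w_\alpha:\alpha<\co\}.
\]
The complement of $G$ is a countable union of compact sets missing all $w_\alpha$. Their projections are null, so $\widehat G$ contains a conull $\sigma$-compact set $F$. Then $F\times\cantor\sub G$, and $|H\setminus(F\times\cantor)|<\be$ by \eqref{conull}. Hence $H$ is Hurewicz. By Lemma \ref{diag}, $S\times H$ is not Menger.

For arbitrary $S$ we follow \cite{MPZ}. Let $g$ be a bijection from a subset of $S$ onto the $\be$-scale $A$, and put
\[
H=Gr(g)\cup(T\times Q).
\]
The $G_\delta$-set $\{x:\{x\}\times Q\sub G\}$ contains $T$, so it contains a conull $\sigma$-compact set $F$. In turn, $\{y:F\times\{y\}\sub G\}$ is a $G_\delta$-set containing $Q$; let $L$ be its subset given by (H5). Then $F\times L\sub G$. A point of $H\setminus(F\times L)$ has its first coordinate in $(S\cup T)\setminus F$ or in $g^{-1}(A\setminus L)$, so there are fewer than $\be$ such points. Hence $H$ is Hurewicz. By Lemma \ref{diag}, $S\times H$ is not Hurewicz, and it is not Menger if $\be=\de$.

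In both constructions the vertical sections of $H$ are countable and $\pi(H)\sub S\cup T$. Every countable set lies in a null $G_\delta$-set, so $H$ is a $\lambda'$-set by Lemma \ref{sections}.
\end{proof}

Assuming CH, Szewczak and Weiss \cite[Section 4]{SW} found for each Sierpi\'nski set a second one such that their product fails the property $\mathsf S_1(\Gamma,\mathrm O)$, which is stronger than Menger's. They also considered the possibility that some Sierpi\'nski set has Menger products with all Sierpi\'nski sets. The next theorem rules this out under a hypothesis weaker than CH. The use of sparse towers to obtain null-additivity goes back to Galvin and Miller \cite{GM}, cf. \cite[Section 2]{SW}.

\begin{theorem}\label{partner}
Assuming $\de=\aleph_1$, for every Sierpi\'nski set $S$ there is a Sierpi\'nski set $H$ such that $S\times H$ is not Menger.
\end{theorem}

\begin{proof}
Choose a dominating family of coinfinite sets $e_\alpha\in P$, $\alpha<\omega_1$, with $e_\beta\setminus e_\alpha$ finite for $\alpha<\beta$. The set $D_\alpha$ of all subsets of $e_\alpha$ is a null Cantor set. We claim that
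\begin{equation}\label{additive}
\text{for every null set $N$ there is $\alpha$ such that $N+D_\alpha$ is null.}
\end{equation}
There are sets $J_n\sub2^n$ with $\sum_n|J_n|2^{-n}<\infty$ such that each $x\in N$ satisfies $x\rest n\in J_n$ for infinitely many $n$. Choose $f\in\baire$ with $\sum_{n>f(k)}|J_n|2^{-n}\leq4^{-k}$ for all $k$, and $\alpha$ with $f\leq^*e_\alpha$. Let
\[
J_n'=\{u+(d\rest n):u\in J_n,\ d\in D_\alpha\}.
\]
If $e_\alpha(k)<n\leq e_\alpha(k+1)$, then $|J_n'|\leq2^{k+1}|J_n|$. Therefore $\sum_n|J'_n|2^{-n}<\infty$. Each $x\in N+D_\alpha$ satisfies $x\rest n\in J_n'$ for infinitely many $n$, so \eqref{additive} follows from the Borel--Cantelli lemma.

Fix distinct points $s_\alpha\in S$, $\alpha<\omega_1$. The set $S+Q$ meets $s_\alpha+D_\alpha$ in a countable set. Thus we can choose $d_\alpha\in D_\alpha$ so that the points $h_\alpha=s_\alpha+d_\alpha$ are distinct and lie outside $S+Q$. Let $H=\{h_\alpha:\alpha<\omega_1\}$.

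Let $N$ be null and let $\alpha$ be as in \eqref{additive}. If $\beta\geq\alpha$ and $h_\beta\in N$, then $s_\beta$ lies in the null set $N+D_\alpha+Q$. This happens for only countably many $\beta$, so $H$ is a Sierpi\'nski set.

Finally, $S+H\sub P$, because $H$ misses $S+Q$. In particular, $d_\alpha=s_\alpha+h_\alpha$ is an infinite subset of $e_\alpha$, whence $e_\alpha\leq^*d_\alpha$. So the continuous image $S+H$ of $S\times H$ is dominating.
\end{proof}

We do not know whether the space $H$ in Theorem \ref{zfc}(ii) can be a $\lambda'$-set when $\be<\de\leq|S|<\co$. This case does not occur if $\co\leq\aleph_2$.

\section{Under CH no uncountable $\lambda$-space is productively Hurewicz}

In the previous section, the set over which we added points to $Gr(g)$ was supplied by the measure. Under CH such a set can be built from the Hurewicz property alone.

\begin{theorem}\label{ch}
Assume CH. Let $X$ be a space which contains an uncountable Hurewicz $\lambda$-space but no Cantor set. Then there is a Hurewicz $\lambda$-space $H$ such that $X\times H$ is not Menger. If $X\sub\cantor$, then $H$ can be a $\lambda'$-set in $\cantor$.

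In particular, a $\lambda$-space is productively Hurewicz if and only if it is countable.
\end{theorem}

\begin{proof}
Let $S\sub X$ be an uncountable Hurewicz $\lambda$-space. Let $Z\supseteq X$ be compact, with $Z=\cantor$ if $X\sub\cantor$. List as $F_\alpha$, $\alpha<\omega_1$, the $\sigma$-compact sets $F\sub Z$ with $S\setminus F$ countable. Co-countable subsets of $S$ are $F_\sigma$ in $S$, hence Hurewicz. By (H1),
\begin{equation}\label{inside}
\text{every $G_\delta$-set $N\sub Z$ with $S\setminus N$ countable contains some $F_\alpha$.}
\end{equation}

List as $L_\alpha$, $\alpha<\omega_1$, the compact sets $L\sub Z\times\cantor$ with $\pi(L)\cap S$ uncountable. We choose points $t_\alpha$ by induction. The Borel set
\[
\Big(\pi(L_\alpha)\cap\bigcap_{\beta\leq\alpha}F_\beta\Big)\setminus\{t_\beta:\beta<\alpha\}
\]
contains uncountably many points of $S$. So it contains a Cantor set, and therefore a point $t_\alpha\notin X$. Pick $w_\alpha\in L_\alpha$ with $\pi(w_\alpha)=t_\alpha$.

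Let $g:S\to P$ be a surjection and
\[
H=Gr(g)\cup\{w_\alpha:\alpha<\omega_1\}.
\]
Then $\pi$ is one-to-one on $H$, and since $t_\alpha\in F_\beta$ for $\alpha\geq\beta$,
\begin{equation}\label{tail}
\pi(H)\setminus F_\beta\text{ is countable for every }\beta<\omega_1.
\end{equation}

Let $G\supseteq H$ be a $G_\delta$-set in $Z\times\cantor$. Its complement is a countable union of compact sets, none of which is among the $L_\alpha$. Hence $S\setminus\widehat G$ is countable, and \eqref{inside} gives $\beta$ with $F_\beta\times\cantor\sub G$. By \eqref{tail} and (H4), $H$ is Hurewicz.

If $C\sub Z$ is countable, \eqref{inside} gives $F_\beta\sub Z\setminus C$. Then $Z\setminus F_\beta$ is a $G_\delta$-set containing $C$ and meeting $\pi(H)$ in a countable set. By Lemma \ref{sections}, $H$ is a $\lambda'$-set in $Z\times\cantor$.

Since $H\cap(X\times\cantor)=Gr(g)$, Lemma \ref{diag} shows that $X\times H$ is not Menger.

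For the last assertion, countable spaces are productively Hurewicz. An uncountable $\lambda$-space either is not Hurewicz, or satisfies the assumptions of the first part.
\end{proof}

\section{Large $\lambda'$-sets can be productively Hurewicz}\label{forcing}

The productively Hurewicz sets of cardinality at least $\be$ obtained in \cite[Section 6]{MTZ} and \cite{HSZ} from scales and their generalizations are $\be$-concentrated on countable subsets, so they are not $\lambda$-spaces. In the Laver model the product of any two Hurewicz subspaces of $\cantor$ is Hurewicz \cite{Zd}, \cite{RZ}, but the Hurewicz $\lambda$-sets there have cardinality less than $\be$, cf. \cite{SWZ}.

The first result of this section shows that \eqref{star} can fail even for spaces of the largest possible cardinality.

\begin{theorem}\label{large}
Let $\kappa=\kappa^{\aleph_0}\geq\aleph_2$. There is a ccc forcing extension in which $\co=\kappa$ and some $\lambda'$-set in $\cantor$ of cardinality $\co$ is productively Hurewicz.
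\end{theorem}

The second one concerns a stronger property of Sierpi\'nski sets: all their Borel images in $\baire$ are bounded. This property cannot replace the assumption on $S$ in Theorem \ref{zfc} either.

\begin{theorem}\label{borel}
Assume CH and let $X\sub\cantor$ be uncountable. There is a ccc forcing extension in which $\be=\aleph_1$ and every Borel image of $X$ in $\cantor$ is productively Hurewicz. In this extension $X$ is a productively Hurewicz $\lambda'$-set of cardinality $\be$ whose Borel images in $\baire$ are bounded.
\end{theorem}

We need two lemmas. The first is a variant of Zdomskyy's result that his property $(\dagger)$ implies being productively Hurewicz, cf. \cite[Lemma 2.5]{Zd} and \cite[Section 2]{HSZ}.

\begin{lemma}\label{separation}
Let $X\sub\cantor$. Suppose that every Hurewicz set $T\sub\cantor\setminus X$ is disjoint from some $\sigma$-compact set containing $X$. Then $X$ is productively Hurewicz.
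\end{lemma}

\begin{proof}
Let $H$ be a Hurewicz subspace of a compact space $Z$, and let $G\supseteq X\times H$ be a $G_\delta$-set in $\cantor\times Z$. By (H2), $T=\pi((\cantor\times H)\setminus G)$ is Hurewicz, and it misses $X$. Take a $\sigma$-compact set $F\supseteq X$ disjoint from $T$. Then $F\times H$ is a Hurewicz subset of $G$, so it lies in a $\sigma$-compact subset of $G$. By (H1), $X\times H$ is Hurewicz.
\end{proof}

Call a family $\G$ of $G_\delta$-sets in $\cantor$ a \emph{$\sigma$-cover} of $Y$ if every countable subset of $Y$ lies in a member of $\G$. Writing $Y$ as an increasing union of countable sets and using (H1), we see that
\begin{equation}\label{avoid}
\begin{gathered}
\text{if $|Y|\leq\aleph_1$ and $T\sub\cantor\setminus Y$ is Hurewicz, then $Y$ has}\\
\text{a $\sigma$-cover $\G$ with $|\G|\leq\aleph_1$ and $T\cap\textstyle\bigcup\G=\emptyset$.}
\end{gathered}
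\end{equation}

For $Y\sub\cantor$, let $\KK(Y)$ consist of the pairs $(a,U)$, where $a\sub Y$ is finite and $U\supseteq a$ is clopen in $\cantor$. We put $(a',U')\leq(a,U)$ if $a'\supseteq a$ and $U'\sub U$. This poset is $\sigma$-centered, and it is a close relative of Miller's forcing for a generic $G_\delta$-set \cite[Section 6]{Mi}. The intersection of the clopen sets occurring in the generic filter is a compact set $K$, and $(a,U)$ forces $a\sub\dot K\sub U$.

In generic extensions, Borel sets are reinterpreted from their codes, while $Y$ keeps its old elements. The key point is that $K$ stays inside the union of every old $\sigma$-cover of $Y$, even an uncountable one.

\begin{lemma}\label{key}
Let $\G$ be a $\sigma$-cover of $Y\sub\cantor$ and let $\dot{\mathbb R}$ be a $\KK(Y)$-name for a $\sigma$-centered poset. Then $\KK(Y)*\dot{\mathbb R}$ forces that $\dot K\sub\bigcup\G$.
\end{lemma}

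\begin{proof}
Let $\dot R_m$, $m\in\NN$, be names for centered sets covering $\dot{\mathbb R}$. Suppose that a condition $p$ forces $\dot t\in\dot K\setminus\bigcup\G$. By induction on $\alpha<\omega_1$ we choose conditions $p_\alpha=((a_\alpha,U_\alpha),\dot r_\alpha)\leq p$, numbers $m_\alpha$ and compact sets $L_\alpha$ such that
\begin{equation}\label{choice}
p_\alpha\Vdash\dot t\in L_\alpha,\qquad
(a_\alpha,U_\alpha)\Vdash\dot r_\alpha\in\dot R_{m_\alpha},\qquad
L_\alpha\cap\bigcup_{\beta<\alpha}a_\beta=\emptyset.
\end{equation}
To do so, take a member of $\G$ containing $\bigcup_{\beta<\alpha}a_\beta$. Its complement is a countable union of compact sets, and some extension of $p$ forces $\dot t$ into one of them. A further extension decides $m_\alpha$.

Fix an uncountable $\Lambda\sub\omega_1$ on which $U_\alpha=U$ and $m_\alpha=m$ are constant. There are only countably many clopen sets, so there is $\gamma\in\Lambda$ such that every clopen set containing $a_\gamma$ contains $a_\alpha$ for uncountably many $\alpha\in\Lambda$. Take $\beta>\gamma$ in $\Lambda$. Since $a_\gamma\cap L_\beta=\emptyset$, there is $\alpha>\beta$ in $\Lambda$ with $a_\alpha\cap L_\beta=\emptyset$. By \eqref{choice}, also $a_\beta\cap L_\alpha=\emptyset$. Hence there is a clopen set $U'$ with
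\[
a_\alpha\cup a_\beta\sub U'\sub U\setminus(L_\alpha\cap L_\beta).
\]
The condition $(a_\alpha\cup a_\beta,U')$ forces that $\dot r_\alpha$ and $\dot r_\beta$ have a common extension $\dot r$. Then $((a_\alpha\cup a_\beta,U'),\dot r)$ extends $p_\alpha$ and $p_\beta$, and forces $\dot t\in U'\cap L_\alpha\cap L_\beta=\emptyset$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
First add Cohen reals $x_\xi\in\cantor$, $\xi<\kappa$, and call the resulting model $V_1$. Put
\[
X=\{x_\xi:\xi<\kappa\},\qquad X_0=\{x_\xi:\xi<\omega_1\}.
\]
The set $X_0$ meets each nonempty open set in an uncountable set. Every open set is coded in an extension by countably many $x_\xi$, so the following holds in $V_1$:
\begin{equation}\label{cohen}
\begin{gathered}
\text{for each open $O\sub(\cantor)^k$ there is a countable $C\sub X$ such that}\\
\text{no $k$-tuple of distinct points of $X\setminus C$ is on the boundary of $O$.}
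\end{gathered}
\end{equation}

In $V_1$, let $\mathcal Y$ consist of $X_0$ and all co-countable subsets of $X$. Let $Y_i$, $i<\kappa$, list $\mathcal Y$ with each set repeated $\kappa$ times, and let $\PP$ be the finite support product of the posets $\KK(Y_i)$. It is ccc and has cardinality $\kappa$. Let $V_2$ be a $\PP$-generic extension of $V_1$, and $K_i$ the compact set added at coordinate $i$. In $V_2$ we have $|X|=\co=\kappa$.

\medskip
\textbf{Claim 1.} \emph{In $V_2$, if $Y\in\mathcal Y$ and $\G$ is a $\sigma$-cover of $Y$ with $|\G|\leq\aleph_1$, then $Y\sub F\sub\bigcup\G$ for some $\sigma$-compact set $F$.}

\smallskip
By the ccc, a set of codes for the members of $\G$ is added by the coordinates in some $I\in V_1$ with $|I|\leq\aleph_1$. As $\kappa\geq\aleph_2$, there is in $V_1$ a countably infinite set $J\sub\kappa\setminus I$ with $Y_i=Y$ for all $i\in J$. Put $F=\bigcup_{i\in J}K_i$.

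Given $y\in Y$, any condition can be extended by putting $(\{y\},\cantor)$ at an unused coordinate $i\in J$. So $Y\sub F$. For $i\in J$, the model $V_2$ is a $\KK(Y)$-generic extension of the model generated by all the other coordinates, in which $\G$ is a $\sigma$-cover of $Y$. Lemma \ref{key}, with $\dot{\mathbb R}$ trivial, gives $K_i\sub\bigcup\G$.

\medskip
\textbf{Claim 2.} \emph{In $V_2$, every open set containing $X_0$ contains all but countably many points of $X$.}

\smallskip
We work in $V_1$. Let $\dot W$ be forced to be an open set containing $X_0$. Let $M$ be a countable elementary submodel of a large $H(\theta)$ containing $X$, $X_0$, $(Y_i)_{i<\kappa}$, $\PP$ and $\dot W$. Given $x\in X\setminus M$ and $p\in\PP$, we shall find an extension of $p$ forcing $x\in\dot W$. For $r\in\PP$ write $r(i)=(a^r_i,U^r_i)$.

Define $p_0\in\PP\cap M$ by $p_0(i)=(a_i^p\cap M,U_i^p)$ for $i\in M$, with the other coordinates trivial. Let $y_1=x$, and let $y_2,\dots,y_k$ be the other points of $\bigcup_{i\in M}a_i^p\setminus M$. Put
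\[
v_j=\{i\in M:y_j\in a^p_i\},\qquad B_j=\bigcap_{i\in v_j}U^p_i,\qquad B=B_1\times\dots\times B_k,
\]
where $B_j=\cantor$ if $v_j=\emptyset$. These sets belong to $M$, and $(y_1,\dots,y_k)\in B$.

Call a clopen box $D_1\times\dots\times D_k\sub B$ \emph{good} if there is $r\leq p_0$ such that
\[
r\Vdash D_1\sub\dot W\qquad\text{and}\qquad D_j\sub U^r_i\ \text{ whenever } j\leq k,\ i\in v_j.
\]
The union $O$ of all good boxes is an open set belonging to $M$.

We check that $O$ is dense in $B$. Each $Y_i$ contains all but countably many points of $X_0$, so the tuples $(z_1,\dots,z_k)$ with
\[
z_j\in B_j\cap X_0\cap\bigcap_{i\in v_j}Y_i
\]
are dense in $B$. For such a tuple, extend $p_0$ by adding each $z_j$ to the finite sets at the coordinates $i\in v_j$. Since $z_1\in X_0$, a further extension $r$ forces some clopen neighbourhood of $z_1$ into $\dot W$. We have $z_j\in U_i^r$ for $i\in v_j$, so the tuple lies in a good box.

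Thus $B\setminus O$ is contained in the boundary of $O$. By elementarity, the set $C$ given for $O$ by \eqref{cohen} can be taken in $M$, and then $C\sub M$. Therefore $(y_1,\dots,y_k)$ lies in a good box. This box belongs to $M$, so it has a witness $r\in M$. The support of $r$ is contained in $M$, and $a^p_i\sub U^r_i\sub U^p_i$ for all $i\in M$. Hence $p$ and $r$ are compatible, and any common extension forces $x\in\dot W$. This proves Claim 2.

\medskip
From now on we work in $V_2$. Claim 1, applied to $Y=X$ and one-element families $\G$, shows that $X$ is Hurewicz. If $C\in V_1$ is a countable subset of $X$, then Claim 1 for $Y=X\setminus C$ and $\G=\{\cantor\setminus C\}$ shows that $C$ is $G_\delta$ in $X$. By the ccc, every countable subset of $X$ lies in such a set $C$. So $X$ is a $\lambda$-space, and hence a $\lambda'$-set, cf. subsection \ref{lambda}.

Let $T\sub\cantor\setminus X$ be Hurewicz. By \eqref{avoid} and Claim 1, $X_0$ lies in a $\sigma$-compact set disjoint from $T$. By (H1), it lies in a $G_\delta$-set $G$ disjoint from $T$. The set $X\setminus G$ is countable by Claim 2, so it also lies in a $G_\delta$-set $G'$ disjoint from $T$. Since $X$ is Hurewicz, there is a $\sigma$-compact set $F$ with $X\sub F\sub G\cup G'$. By Lemma \ref{separation}, $X$ is productively Hurewicz.
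\end{proof}

\begin{proof}[Proof of Theorem \ref{borel}]
We use a finite support iteration of length $\omega_2$. At each stage $\xi<\omega_1$ we add a Cohen real $c_\xi\in\baire$. At each stage $\xi\geq\omega_1$ we force with $\KK(\dot\varphi_\xi(X))$, where $\dot\varphi_\xi$ is a nice $\PP_\xi$-name for a code of a Borel function from $\cantor$ to $\cantor$. By CH there are $\aleph_2$ such names in all. By bookkeeping we arrange that for each of them, say $\dot\varphi$, there are cofinally many $\xi$ with $\dot\varphi_{\xi+n}=\dot\varphi$ for all $n\in\NN$.

Up to forcing equivalence, $\PP_\xi$ consists of the finite partial functions $p$ on $\xi$, ordered coordinatewise, such that for $\eta\in\operatorname{dom}p$:
\begin{itemize}
\item if $\eta<\omega_1$, then $p(\eta)\in\NN^{<\NN}$;
\item if $\eta\geq\omega_1$, then $p(\eta)=(a,U)$, where $a\sub X$ is finite, $U$ is clopen and $p\rest\eta\Vdash\dot\varphi_\eta(a)\sub U$.
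\end{itemize}
We work with this presentation. The iteration is ccc; let $V_\xi$ denote the model at stage $\xi$.

\medskip
\textbf{Claim 1.} \emph{In $V_{\omega_2}$, every Borel image $Y$ of $X$ in $\cantor$ is productively Hurewicz.}

\smallskip
Borel functions on $X$ extend to $\cantor$, so $Y=\varphi(X)$ for a Borel function $\varphi:\cantor\to\cantor$. Let $T\sub\cantor\setminus Y$ be Hurewicz and take $\G$ as in \eqref{avoid}. Choose $\xi<\omega_2$ so that $\G$ is coded in $V_\xi$ and $\varphi_{\xi+n}=\varphi$ for all $n$. Let $K_n$ be the compact set added at stage $\xi+n$. By genericity, as in the previous proof, $Y\sub\bigcup_nK_n$.

Each point $t\in K_n$ belongs to some $V_\eta$ with $\xi+n<\eta<\omega_2$. This model is obtained from $V_{\xi+n+1}$ by a finite support iteration of $\sigma$-centered posets of length less than $\omega_2\leq\co^+$. It is well known that such an iteration is $\sigma$-centered. Lemma \ref{key}, applied in $V_{\xi+n}$, gives $t\in\bigcup\G$. So $\bigcup_nK_n$ misses $T$, and Lemma \ref{separation} applies.

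\medskip
\textbf{Claim 2.} \emph{In $V_{\omega_2}$, the set $\{c_\alpha:\alpha<\omega_1\}$ is unbounded.}

\smallskip
This is the usual argument for iterations in which each iterand depends on countably many coordinates. Call $J\sub\omega_2$ \emph{closed} if, for each $\xi\in J\setminus\omega_1$, the domains of all conditions occurring in $\dot\varphi_\xi$ are contained in $J$. Every countable subset of $\omega_2$ lies in a countable closed set. Fix a closed set $J$ and put
\[
\PP_\xi^J=\{p\in\PP_\xi:\operatorname{dom}p\sub J\},\qquad
E_\xi=\{p\in\PP_\xi:p\rest J\in\PP_\xi\}.
\]
An induction on coordinates shows that
\begin{equation}\label{glue}
\begin{gathered}
\text{if $p\in E_\xi$, $q\in\PP^J_\xi$ and $q\leq p\rest J$, then}\\
\text{$q\cup p\rest(\xi\setminus J)$ is a condition extending $p$ and $q$.}
\end{gathered}
\end{equation}
Also, if $p\in E_\xi$ extends some members of $\PP^J_\xi$, then so does $p\rest J$. Consequently, if $E_\xi$ is dense in $\PP_\xi$, then $\PP^J_\xi$ is a complete suborder of $\PP_\xi$.

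We show by induction that $E_\xi$ is dense. Supports are finite, so the only nontrivial case is that of $p\in\PP_{\xi+1}$ with $\xi\in J\setminus\omega_1$ and $p(\xi)=(a,U)$. Here $\dot\varphi_\xi$ is a name in the complete suborder $\PP^J_\xi$, and the statement $\dot\varphi_\xi(a)\sub U$ is absolute. Hence $p\rest\xi$ is compatible with some $r\in\PP^J_\xi$ which decides this statement, and $r$ must force it. Take $p'\in E_\xi$ extending $p\rest\xi$ and $r$. Then $p'\rest J\leq r$, so $p'\cup\{(\xi,(a,U))\}$ is an extension of $p$ in $E_{\xi+1}$.

Now let $\dot f$ be a nice name for an element of $\baire$. It is a $\PP^J_{\omega_2}$-name for some countable closed set $J$. Fix $\alpha\in\omega_1\setminus J$. Given $p\in E_{\omega_2}$ and any $n$ for which $p$ does not specify $c_\alpha(n)$, choose $q\leq p\rest J$ in $\PP^J_{\omega_2}$ deciding $\dot f(n)$. The condition in \eqref{glue} can be extended at the coordinate $\alpha$ to force $\dot c_\alpha(n)>\dot f(n)$. Thus $c_\alpha\not\leq^*f$, which proves Claim 2.

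\medskip
By Claim 2, $\be=\aleph_1=|X|$ in $V_{\omega_2}$. Since $\baire$ embeds in $\cantor$, Claim 1 and (H2) show that the Borel images of $X$ in $\baire$ are bounded. Finally, for countable $C$ the set $X\setminus C$ is a Borel image of $X$, so it is Hurewicz. By subsection \ref{lambda}, $X$ is a $\lambda'$-set.
\end{proof}

Together with Theorem \ref{ch}, either of these theorems shows that \eqref{star} is independent of ZFC. We do not know whether the two examples can be combined, i.e., whether a set of cardinality $\co$ with bounded Borel images in $\baire$ can be productively Hurewicz.

\end{document}
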